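\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\gl}{{\sf GL}}
\newcommand{\glp}{{\sf GLP}}
\newcommand{\jj}{{\sf J}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon_0}
\newcommand{\E}{\mathfrak E}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exm}[theorem]{Example}
\newtheorem{question}{Question}

\title{Strong Completeness of $\glp$ for a Countable Ordinal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beklemishev and Gabelaia proved that Japaridze's polymodal provability logic $\glp$ is complete for certain sequences of topologies on the ordinal $\eps$. Aguilera and Stepanov recently showed that strong completeness fails for these spaces, and left open whether it holds for any concretely described class of ordinal spaces.

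We describe such a class. Starting from one nonprincipal ultrafilter on $\omega$, we define a $\glp$-space on $\eps$ by recursion along the usual fundamental sequences. We then add a last point to it, in one way for each complete variable-free theory.

We prove that a set of formulae is satisfiable at the last point exactly when it is consistent with the corresponding variable-free theory. It follows that $\glp$ is strongly complete for a single space on $\eps\cdot\omega$ whose topologies refine the interval topology. No smaller ordinal carries such a space.
\end{abstract}

\section{Introduction}

The G\"odel--L\"ob logic $\gl$ collects the modal laws of provability in an arithmetical theory. Japaridze \cite{japaridze} extended it to a logic $\glp$ with modalities $[0],[1],\dots$ for a sequence of ever stronger notions of provability, and Beklemishev \cite{bek04} later based an ordinal analysis of Peano Arithmetic on this extension. Writing $\dia n$ for the dual of $[n]$, the axioms of $\glp$ are the Boolean tautologies and the schemata
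\[
\begin{array}{ll}
{[n]}(\varphi\to\psi)\to([n]\varphi\to[n]\psi),\qquad & [n]([n]\varphi\to\varphi)\to[n]\varphi,\\[2pt]
{[n]}\varphi\to[n+1]\varphi, & \dia n\varphi\to[n+1]\dia n\varphi .
\end{array}
\]
Its rules are modus ponens and necessitation for each $[n]$.

Since $\glp$ is not Kripke complete, its models are usually taken to be topological. Esakia \cite{esakia} showed that $\gl$ is the logic of scattered spaces, and Abashidze \cite{abashidze} and Blass \cite{blass} showed that the ordinal $\omega^\omega$ suffices. Beklemishev and Gabelaia \cite{bg} proved that $\glp$ is complete for a sequence of topologies on $\eps$, obtained from the interval topology by repeated use of Zorn's lemma. Transfinite versions of their theorem are due to Fern\'andez-Duque \cite{fd} and Aguilera \cite{aguilera}, and completeness for the natural derived topologies on ordinals is the subject of Golshani's recent paper \cite{golshani}.

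These results concern one formula at a time. \emph{Strong} completeness asks that every consistent set of formulae be true at some point. Aguilera and Fern\'andez-Duque \cite{afd} proved it for $\gl$ and the ordinal $\omega^\omega+1$, among many other spaces. Their idea is to satisfy longer and longer finite parts of a theory in disjoint pieces of the space, arranged as a \emph{bouquet} around a point at which the whole theory then holds. For $\glp$, Shamkanov \cite{sham20} obtained strong completeness with respect to the class of all $\glp$-spaces; here the space depends on the theory to be satisfied. Aguilera and Stepanov \cite{as} adapted bouquets to the sublogic $\jj$, which yields models of $\glp$ on spaces that need not validate it. They also showed that strong completeness fails for Beklemishev--Gabelaia spaces, and they recall Aguilera's observation that it fails for the natural derived topologies. In their words, ``it is open whether strong completeness holds for any tangible collection of ordinal or otherwise easily described spaces'' \cite[Section 1]{as}.

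In this article we give a positive answer. We define a $\glp$-space $\E$ on $\eps$, and countably many extensions $\E_t$ of it to $\eps+1$, indexed by the sequences of ordinals $t$ that describe complete variable-free theories. A set of formulae is satisfiable at the last point of $\E_t$ if, and only if, it is consistent with the theory described by $t$ (Theorem \ref{main}). Hence $\glp$ is strongly complete for the spaces $\E_t$, and for their sum, which is a space on $\eps\cdot\omega$. Both ordinals are the least possible (Theorem \ref{lower}). The word `tangible' is of course informal. What we provide is a short recursive definition, independent of any theory to be satisfied, whose only parameter is a nonprincipal ultrafilter on $\omega$. All our topologies refine the interval topology, and we show that the first of them cannot be taken equal to it.

The plan of the proof is that of \cite{afd}: we map ordinal intervals onto finite trees and gather the resulting models into a bouquet. At the root we take a limit along an ultrafilter, as Shehtman \cite{shehtman} and Shamkanov \cite{sham20} do. The maps onto trees are modelled on those of \cite{bg}, and the analysis of variable-free formulae goes back to Ignatiev \cite{ignatiev} and Icard \cite{icard}. There are two new ingredients. One is a coherent system of ultrafilters, which replaces the maximal topologies of \cite{bg}. The other is the use of uniform interpolation \cite{sham11} to fix the bouquets in advance, so that countably many of them serve for continuum many theories.

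\subsection*{Outline}
Section \ref{SecOrd} fixes notation for ordinals, and Section \ref{SecTop} recalls the topological semantics of $\glp$. Section \ref{SecBouq} describes the bouquets we use. The space $\E$ is constructed in Section \ref{SecE}. In Section \ref{SecComp} we define the spaces $\E_t$ and prove the main theorem, together with a version for uncountable languages. Section \ref{SecLow} contains the lower bounds, and a few remarks close the article.

\section{Ordinal numbers}\label{SecOrd}

We work in ZFC and identify each ordinal with the set of its predecessors. Every $x>0$ has a unique representation $x=\gamma+\omega^\alpha$ in which $\gamma$ is a (possibly zero) multiple of $\omega^\alpha$. We call $\alpha$ the \emph{logarithm} of $x$ and denote it by $\ell x$, and we put $\ell0=0$. Thus $x$ is a limit exactly when $\ell x>0$. We write $\ell^n$ for the $n$-th iterate of $\ell$, with $\ell^0$ the identity. The following facts are immediate from Cantor normal forms and will be used freely.

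\begin{lemma}\label{ord}\
\begin{enumerate}[(i)]
\item If $\delta>0$, then $\ell(\gamma+\delta)=\ell\delta$.
\item If $\gamma<y<\gamma+\omega^\alpha$, then $\ell y<\alpha$. Hence a limit of ordinals of logarithm at least $\beta$ has logarithm greater than $\beta$.
\item If $y<x$ and $\beta<\ell x$, then $y+\omega^\beta<x$.
\item If $0<x<\eps$, then $\ell x<x$, while $\ell\eps=\eps$.
\end{enumerate}
\end{lemma}

\begin{defi}[Fundamental sequences]
For limit ordinals below $\eps$, represented as above, and for $i<\omega$, put
\[
(\gamma+\omega^{\alpha+1})[i]=\gamma+\omega^\alpha\cdot(i+1),\qquad
(\gamma+\omega^{\lambda})[i]=\gamma+\omega^{\lambda[i]}\quad(\lambda\text{ a limit}).
\]
Put also $\eps[0]=1$ and $\eps[i+1]=\omega^{\eps[i]}$.
\end{defi}

The sequence $(x[i])_{i<\omega}$ increases strictly to $x$. If $\beta<\ell x$, then $\ell(x[i])\geq\beta$ for all but finitely many $i$.

As in \cite{afd}, let $e0=0$ and $e\alpha=\omega^\alpha$ for $\alpha>0$.

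\begin{defi}[Block]
A \emph{block of rank $\alpha$} is an interval $[\nu,\nu+e\alpha]\subseteq\eps$, where $\nu$ is zero or a successor. Its \emph{top} is $\nu+e\alpha$.
\end{defi}

Blocks are open in the interval topology. The top of a block of rank $\alpha$ has logarithm $\alpha$, and its other points have smaller logarithms. Every $x<\eps$ is the top of a block of rank $\ell x$.

\section{Topological semantics of $\glp$}\label{SecTop}

Formulae are built from a set $\mathbb P$ of variables using $\bot$, $\neg$, $\wedge$ and the operators $\dia n$. Until Theorem \ref{uncountable}, $\mathbb P$ is countable. A set of formulae is \emph{consistent} if $\glp$ refutes no conjunction of finitely many of its members.

\begin{defi}[$\glp$-space]
Let $(\tau_n)_{n<\omega}$ be topologies on a set $X$, and let $d_nA$ denote the set of $\tau_n$-limit points of $A$. We call $(X,(\tau_n)_{n<\omega})$ a \emph{$\glp$-space} if each $\tau_n$ is scattered, $\tau_n\subseteq\tau_{n+1}$, and $d_nA\in\tau_{n+1}$ for every $A\subseteq X$. It is an \emph{ordinal $\glp$-space} if, in addition, $X$ is an ordinal and $\tau_0$ contains the interval topology.
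\end{defi}

A \emph{valuation} assigns a set $\lb p\rb\subseteq X$ to each variable. It extends to all formulae by the Boolean operations and the clause $\lb\dia n\varphi\rb=d_n\lb\varphi\rb$. A set of formulae is \emph{satisfiable at $x$} if some valuation makes all of its members true at $x$. The logic $\glp$ is sound for $\glp$-spaces (see \cite{bg}). It is \emph{strongly complete} for a class of spaces if every consistent set is satisfiable at some point of some member of the class.

If $O\in\tau_n$, then $O\cap d_nA=O\cap d_n(O\cap A)$. In particular, truth at the points of a $\tau_0$-open set depends only on the restriction of the valuation to that set. The topological sum of a well-ordered family of ordinal $\glp$-spaces is an ordinal $\glp$-space on the sum of the underlying ordinals.

It will be convenient to define spaces through their operators $d_n$.

\begin{lemma}\label{criterion}
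Operators $(d_n)_{n<\omega}$ on the subsets of an ordinal $\Theta$ are the derived-set operators of an ordinal $\glp$-space if, and only if, for all $n$, $A$ and $B$:
\begin{enumerate}[{\rm (D1)}]
\item $d_n\varnothing=\varnothing$, $d_n(A\cup B)=d_nA\cup d_nB$ and $d_nd_nA\subseteq d_nA$;
\item every $x\in d_0A$ is a limit ordinal in which $A\cap x$ is unbounded;
\item $d_{n+1}A\subseteq d_nA$;
\item $d_{n+1}(\Theta\setminus d_nA)\subseteq\Theta\setminus d_nA$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions are necessary; note that $d_nd_nA\subseteq d_nA$ holds in every $T_1$ space. Conversely, by (D1), $A\mapsto A\cup d_nA$ is the closure operator of a topology $\tau_n$. By (D2) and (D3) we have $x\notin d_n\{x\}$. So $x\in d_nA$ if and only if $x\in d_n(A\setminus\{x\})$, and therefore $d_n$ is the derived-set operator of $\tau_n$. The same two conditions show that the $\tau_n$ increase and contain the interval topology, so they are scattered. Finally, (D4) says that $d_nA\in\tau_{n+1}$.
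\end{proof}

Shamkanov \cite{sham11} proved that $\glp$ has the uniform interpolation property. We need only the case in which all variables are eliminated.

\begin{theorem}[Shamkanov]\label{ui}
For each formula $\varphi$ there is a variable-free formula $\varphi^*$ such that $\glp\vdash\varphi\to\varphi^*$, and $\glp\vdash\varphi^*\to\psi$ whenever $\psi$ is variable-free and $\glp\vdash\varphi\to\psi$.
\end{theorem}

\section{Bouquets}\label{SecBouq}

In the bouquets of \cite{afd}, a neighborhood of a root of limit rank contains all but finitely many of the pieces attached to it. This cannot be copied for ordinal $\glp$-spaces. If $A$ has one point in each piece, then $d_0A$ would consist of the root alone, so the root would be $\tau_1$-isolated. We use instead the following form of the ultrabouquets of \cite{shehtman,sham20}.

\begin{defi}[Bouquet]\label{bouquet}
Let $\mathfrak X$ be an ordinal $\glp$-space on a limit ordinal $\Theta$, and let $\W$ be an ultrafilter on $\Theta$ containing all final segments. For $B\subseteq\Theta$, put $hB=B\cup\{\Theta\}$ if $B\in\W$, and $hB=B$ otherwise. The \emph{bouquet} $\mathfrak X^{\W}$ is the space on $\Theta+1$ given by the operators
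\[
d'_nA=h\,d_n(A\cap\Theta).
\]
\end{defi}

\begin{lemma}\label{los}
$\mathfrak X^\W$ is an ordinal $\glp$-space. Moreover, every valuation $\lb\cdot\rb$ on $\mathfrak X$ extends to a valuation on $\mathfrak X^\W$ under which a formula $\varphi$ is true at $\Theta$ if, and only if, $\lb\varphi\rb\in\W$.
\end{lemma}

\begin{proof}
The map $h$ is a Boolean embedding with $hB\cap\Theta=B$, so $d_n'h=hd_n$. Conditions (D1), (D3) and (D4) for $d'_n$ are therefore obtained by applying $h$ to the same conditions for $d_n$ and the sets $A\cap\Theta$, $B\cap\Theta$. If $\Theta\in d'_0A$, then $d_0(A\cap\Theta)$ is unbounded in $\Theta$, and hence so is $A\cap\Theta$. This gives (D2). Finally, if each variable $p$ is interpreted as $h\lb p\rb$, then each formula $\varphi$ is interpreted as $h\lb\varphi\rb$.
\end{proof}

\section{Ultrafilter refinements of the Icard topologies}\label{SecE}

We fix a nonprincipal ultrafilter $\U$ on $\omega$ for the rest of the article. In this section all ordinals are below $\eps$. For an ultrafilter $\W$, the notation $(\forall^{\W}y)\,\Phi(y)$ means $\{y:\Phi(y)\}\in\W$.

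Our first task is to single out, for each $x$ and each $\beta\leq\ell^nx$, an ultrafilter on the points $y\leq x$ with $\ell^ny=\beta$.

\begin{defi}\label{mu}
For $\beta\leq\ell^nx$ we define ultrafilters $\mu^n_{x,\beta}$ on $\eps$, by recursion on $n$ and then on $x$.
\begin{enumerate}[(i)]
\item $\mu^0_{x,\beta}$ is the principal ultrafilter at $\beta$.
\item If $\beta=\ell^{n+1}x$, then $\mu^{n+1}_{x,\beta}$ is the principal ultrafilter at $x$.
\item If $\beta<\ell^{n+1}x$, so that $\lambda=\ell^nx$ is a limit, then
\[
A\in\mu^{n+1}_{x,\beta}\iff(\forall^{\U}i)\,\bigl(\forall^{\mu^n_{x,\lambda[i]}}y\bigr)\ A\in\mu^{n+1}_{y,\beta}.
\]
\end{enumerate}
\end{defi}

Along with the recursion one checks that
\begin{equation}\label{conc}
\{y\leq x:\ell^ny=\beta\}\in\mu^n_{x,\beta}.
\end{equation}
In particular, $[0,x)\in\mu^n_{x,\beta}$ when $\beta<\ell^nx$. Indeed, by \eqref{conc} for $n$, in clause (iii) almost every $y$ satisfies $y<x$ and $\ell^{n+1}y=\ell(\lambda[i])$. The latter ordinal is at least $\beta$ for all large $i$. So $\mu^{n+1}_{y,\beta}$ has already been defined for almost every $i$ and $y$, and $\mu^{n+1}_{x,\beta}$ is a limit of ultrafilters that contain $\{z\leq x:\ell^{n+1}z=\beta\}$.

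\begin{lemma}\label{coherence}\
\begin{enumerate}[(i)]
\item\label{cohI} If $\beta\leq\beta'\leq\ell^{n+1}x$, then $A\in\mu^{n+1}_{x,\beta}$ if and only if $(\forall^{\mu^{n+1}_{x,\beta'}}y)\ A\in\mu^{n+1}_{y,\beta}$.
\item\label{cohII} If $\beta\leq\ell^{n+1}x$, then $\ell^{-1}B\in\mu^{n+1}_{x,\beta}$ if and only if $B\in\mu^n_{\ell x,\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove \eqref{cohI} by induction on $x$. It is trivial if $\beta'=\ell^{n+1}x$. Otherwise, let $\lambda=\ell^nx$. By the definition and the induction hypothesis, $A\in\mu^{n+1}_{x,\beta}$ is equivalent to
\[
(\forall^\U i)\,\bigl(\forall^{\mu^n_{x,\lambda[i]}}z\bigr)\,\bigl(\forall^{\mu^{n+1}_{z,\beta'}}y\bigr)\ A\in\mu^{n+1}_{y,\beta}.
\]
These three quantifiers together are, by definition, the quantifier $\forall^{\mu^{n+1}_{x,\beta'}}y$.

We prove \eqref{cohII} by induction on $n$ and then on $x$. For $n=0$, both sides say that $\beta\in B$, by \eqref{conc}. Let $n>0$. If $\beta=\ell^{n+1}x$, both sides say that $\ell x\in B$. Otherwise, let $\lambda=\ell^nx=\ell^{n-1}(\ell x)$. The two induction hypotheses give
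\begin{align*}
\ell^{-1}B\in\mu^{n+1}_{x,\beta}
&\iff(\forall^\U i)\,\bigl(\forall^{\mu^n_{x,\lambda[i]}}y\bigr)\ B\in\mu^n_{\ell y,\beta}\\
&\iff(\forall^\U i)\,\bigl(\forall^{\mu^{n-1}_{\ell x,\lambda[i]}}z\bigr)\ B\in\mu^n_{z,\beta},
\end{align*}
and the last line says that $B\in\mu^n_{\ell x,\beta}$.
\end{proof}

We can now define the space. From here on, $c_nA$ abbreviates $A\cup d_nA$.

\begin{defi}[The space $\E$]\label{defE}
For $A\subseteq\eps$ we define $d_nA$ by recursion on $x$. We put $x\in d_nA$ if, and only if, one of the following holds:
\begin{itemize}
\item[{\rm (S)}] $\ell^{n+1}x$ is a successor, and $c_nA\in\mu^n_{x,\beta}$ for unboundedly many $\beta<\ell^nx$;
\item[{\rm (L)}] $\ell^{n+1}x$ is a limit, and $c_nA\in\mu^{n+1}_{x,\beta}$ for some $\beta<\ell^{n+1}x$.
\end{itemize}
We write $\E$ for $\eps$ equipped with these operators.
\end{defi}

All the ultrafilters in (S) and (L) contain $[0,x)$. The clauses thus depend only on $c_nA\cap x$, and the recursion is legitimate. For $n=0$, the second half of (S) just says that $c_0A\cap x$ is unbounded in $x$.

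\begin{lemma}\label{two}\
\begin{enumerate}[(i)]
\item\label{twoI} If $c_nA\in\mu^{n+1}_{x,\beta}$ for some $\beta<\ell^{n+1}x$, then $x\in d_nA$.
\item\label{twoII} If $x\in d_nA$, then $\ell^nx$ is a limit and $c_nA\in\mu^n_{x,\beta}$ for unboundedly many $\beta<\ell^nx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\ell^nx$. We show by induction on $x$ that the hypothesis of \eqref{twoI} implies both $x\in d_nA$ and
\begin{equation}\label{cofinal}
(\forall^\U i)\ c_nA\in\mu^n_{x,\lambda[i]}.
\end{equation}
For $\U$-almost every $i$ and $\mu^n_{x,\lambda[i]}$-almost every $y$, we have $y<x$ and $c_nA\in\mu^{n+1}_{y,\beta}$. Any such $y$ belongs to $c_nA$: if $\beta=\ell^{n+1}y$, the ultrafilter is principal at $y$, and otherwise the induction hypothesis applies. This proves \eqref{cofinal}. Now $x\in d_nA$, by (S) and \eqref{cofinal} if $\ell^{n+1}x$ is a successor, and by (L) if it is a limit.

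For \eqref{twoII}, note that $\ell^{n+1}x>0$, so $\lambda$ is a limit. The remaining assertion is part of (S), and in case (L) it follows from \eqref{cofinal}.
\end{proof}

\begin{theorem}\label{Eglp}
$\E$ is an ordinal $\glp$-space.
\end{theorem}

\begin{proof}
We verify the conditions of Lemma \ref{criterion} at each point $x$, by induction on $x$.

\smallskip
\noindent{\sc (D1).} Regard the disjunction of (S) and (L) as a property of the set $c_nA\cap x$. This property fails for $\varnothing$, and it holds for a union of two sets if and only if it holds for one of them. By the induction hypothesis, below $x$ we have $c_n\varnothing=\varnothing$, $c_n(A\cup B)=c_nA\cup c_nB$ and $c_nd_nA\subseteq c_nA$. The three assertions follow at $x$.

\smallskip
\noindent{\sc (D2).} If $x\in d_0A$, then by Lemma \ref{two}.\ref{twoII}, $x$ is a limit and $c_0A\cap x$ is unbounded in $x$. By the induction hypothesis, each element of $d_0A\cap x$ is a limit of smaller elements of $A$. So $A\cap x$ is unbounded in $x$.

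\smallskip
\noindent{\sc (D3).} If $x\in d_{n+1}A$, then by Lemma \ref{two}.\ref{twoII}, $c_{n+1}A\in\mu^{n+1}_{x,\beta}$ for some $\beta<\ell^{n+1}x$. By the induction hypothesis, $c_nA\in\mu^{n+1}_{x,\beta}$. So $x\in d_nA$ by Lemma \ref{two}.\ref{twoI}.

\smallskip
\noindent{\sc (D4).} Let $B=\eps\setminus d_nA$, and suppose that $x\in d_nA\cap d_{n+1}B$. By the induction hypothesis, $c_{n+1}B\cap x=B\cap x$. So, by Lemma \ref{two}.\ref{twoII}, $\ell^{n+1}x$ is a limit and $B\in\mu^{n+1}_{x,\beta'}$ for unboundedly many $\beta'<\ell^{n+1}x$. Since $x\in d_nA$, clause (L) gives $\beta<\ell^{n+1}x$ with $c_nA\in\mu^{n+1}_{x,\beta}$. Choose $\beta'$ as above with $\beta'>\beta$. By Lemma \ref{coherence}.\ref{cohI} and \eqref{conc}, $\mu^{n+1}_{x,\beta'}$-almost every $y$ satisfies $c_nA\in\mu^{n+1}_{y,\beta}$ and $\beta<\ell^{n+1}y$. These $y$ belong to $d_nA$ by Lemma \ref{two}.\ref{twoI}. Thus $\mu^{n+1}_{x,\beta'}$ contains both $B$ and its complement, which is impossible.
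\end{proof}

Let $\tau_n$ denote the topologies of $\E$, and put
\[
H_{n,\beta}=\{x<\eps:\ell^{n+1}x>\beta\}.
\]
The next lemma shows that $\ell$ is a $d$-map from $\tau_{n+1}$ to $\tau_n$, and that $\ell^{n+1}$ is the rank function of $\tau_n$.

\begin{lemma}\label{dmap}\
\begin{enumerate}[(i)]
\item\label{dmapI} $d_{n+1}(\ell^{-1}B)=\ell^{-1}(d_nB)$ for every $B\subseteq\eps$.
\item\label{dmapII} $d_n\{x:\ell^{n+1}x\in S\}=H_{n,\min S}$ for every nonempty $S\subseteq\eps$.
\item\label{dmapIII} $H_{n,\beta}$ is $\tau_n$-closed, and it is $\tau_k$-clopen for every $k>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{dmapI}, assume inductively that the two sets agree below $x$. Then $c_{n+1}(\ell^{-1}B)$ and $\ell^{-1}(c_nB)$ also agree below $x$. By Lemma \ref{coherence}.\ref{cohII}, clauses (S) and (L) for $x\in d_{n+1}(\ell^{-1}B)$ are equivalent to the respective clauses for $\ell x\in d_nB$.

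By \eqref{dmapI}, it suffices to prove \eqref{dmapII} for $n=0$. If $\ell x>\min S$, then $\ell^{-1}S\in\mu^1_{x,\min S}$, so $x\in d_0(\ell^{-1}S)$ by Lemma \ref{two}.\ref{twoI}. The converse follows from (D2) and Lemma \ref{ord}.

By \eqref{dmapII}, $H_{n,\beta}$ has the form $d_nA$, and this gives \eqref{dmapIII}.
\end{proof}

In particular, $\tau_n$ is a rank-preserving refinement of the Icard topology called $\mathcal I_{n+1}$ in \cite{afd}.

\section{Completeness}\label{SecComp}

We proceed in three steps. We first satisfy single formulae in $\E$. We then classify the variable-free theories and attach a bouquet to each of them. Finally, we satisfy arbitrary theories at the roots of these bouquets.

\subsection{Single formulae}

We use Beklemishev's finite tree-like frames for the logic $\jj$, presented inductively.

\begin{defi}[$\jj_n$-tree]\label{jtree}
A \emph{$\jj_n$-tree} is a finite set with a \emph{root} and relations $R_k$, $k<n$, built as follows. A $\jj_0$-tree is a single point. A $\jj_{n+1}$-tree $T$ is the disjoint union of a $\jj_n$-tree $P$ and of $\jj_{n+1}$-trees $T_1,\dots,T_m$, where $m\geq0$. Its root is the root $r$ of $P$, and its relations are
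\[
R_0=\bigl(P\times(T\setminus P)\bigr)\cup\bigcup_jR_0^{T_j},\qquad
R_{k+1}=R_k^P\cup\bigcup_jR_{k+1}^{T_j}.
\]
By the same recursion we define auxiliary relations
\[
S_0=\bigl(P\times(T\setminus\{r\})\bigr)\cup\bigcup_jS_0^{T_j},\qquad
S_{k+1}=S_k^P\cup\bigcup_jS_{k+1}^{T_j}.
\]
\end{defi}

By induction, every point other than the root is an $R_k$-successor of the root for some $k$.

\begin{lemma}\label{SR}
If $vS_kw$, then there are $u$ and $j\geq k$ such that $uR_jw$ and $u$ has the same $R_k$-successors as $v$.
\end{lemma}

\begin{proof}
If $k=0$ and $v\in P$, take $u=r$. All other cases follow by induction from the statement for $P$ or for one of the subtrees $T_1,\dots,T_m$.
\end{proof}

Let $\varphi$ contain only modalities below $n$. Write $M(\varphi)$ for the conjunction of all formulae $\dia j\psi\to\dia k\psi$ such that $\dia k\psi$ is a subformula of $\varphi$ and $k<j<n$. The following is the completeness theorem for $\jj$ of \cite{bek10}, applied to $\varphi\wedge M(\varphi)\wedge\bigwedge_{k<n}[k]M(\varphi)$; see also \cite{bg}.

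\begin{theorem}[Beklemishev]\label{bek}
If $\varphi$ is consistent and contains only modalities below $n$, then there is a Kripke model on a $\jj_n$-tree in which $\varphi$ is true at the root and $M(\varphi)$ is true at every point.
\end{theorem}

To transfer such a model to $\E$, we use a variant of the $\jj$-morphisms of \cite{bg}.

\begin{defi}[Labelling]
A \emph{labelling} of a block $I$ by a $\jj_n$-tree $T$ is a map $f\colon I\to T$ such that the preimage of the root consists exactly of the top of $I$ and, for all $k<n$, $x\in I$ and $w\in T$,
\begin{equation}\label{label}
f(x)R_kw\ \Longrightarrow\ x\in d_kf^{-1}(w)\ \Longrightarrow\ f(x)S_kw .
\end{equation}
\end{defi}

Applying the first implication to the top of $I$, we see that every labelling is surjective.

\begin{lemma}\label{labelling}
For every $\jj_n$-tree $T$ there is $\alpha<\eps$ such that every block of rank $\alpha$ has a labelling by $T$.
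\end{lemma}

\begin{proof}
For $n=0$, take $\alpha=0$. Now let $T$ be a $\jj_{n+1}$-tree built from $P$ and $T_1,\dots,T_m$. By induction, let $\beta$ work for $P$ and $\alpha_j$ for $T_j$. Put $\rho=\max_j(\alpha_j+1)$, with $\rho=0$ if $m=0$, and put $\alpha=\rho+e\beta$. The interval $[\rho,\alpha]$ is a block of rank $\beta$, so it has a labelling $g$ by $P$.

Let $I$ be a block of rank $\alpha$, and let $C=\{x\in I:\ell x\geq\rho\}$. For $x\in C$ we set $f(x)=g(\ell x)$. If $m=0$, this defines $f$ on all of $I$.

If $m>0$, then $C$ consists of the nonzero multiples of $\omega^\rho$ in $I$. So $I\setminus C$ is a disjoint union of intervals $[\sigma,\sigma+\omega^\rho)$ with $\sigma$ not a limit, and the right endpoints of these intervals are the points of $I$ of logarithm $\rho$. Let $j(i)$, for $i<\omega$, take each of the values $1,\dots,m$ infinitely often. For each such $\sigma$, put
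\[
\sigma_0=\sigma,\qquad \sigma_{i+1}=\sigma_i+e\alpha_{j(i)}+1 .
\]
By the choice of $\rho$, the $\sigma_i$ converge to $\sigma+\omega^\rho$. On the block $[\sigma_i,\sigma_i+e\alpha_{j(i)}]$ we let $f$ be a labelling by $T_{j(i)}$.

The top of $I$ is its only point of logarithm $\alpha$, so it is the only point sent to the root. We check \eqref{label} in three cases.

\smallskip
\noindent{\sc Points outside $C$.} Such a point lies in one of the smaller blocks. That block is open, and the corresponding $T_j$ is closed under all $R_k$ and $S_k$. So \eqref{label} is inherited from the labelling of the block.

\smallskip
\noindent{\sc Points of $C$, modality $0$.} Let $x\in C$. If $x\in d_0f^{-1}(w)$, then $f$ takes the value $w$ below $x$. So $w$ is not the root, and $f(x)S_0w$.

Suppose that $f(x)R_0w$, that is, $w\in T_j$ for some $j$. Since labellings are surjective, $f^{-1}(w)$ is unbounded in each $y\in I$ with $\ell y=\rho$. As $\rho$ is a successor, (S) gives $y\in d_0f^{-1}(w)$ for all these $y$. This settles the case $\ell x=\rho$. If $\ell x>\rho$, then Lemma \ref{dmap}.\ref{dmapII} and the openness of $I$ give
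\[
x\in d_0\{y\in I:\ell y=\rho\}\subseteq d_0d_0f^{-1}(w)\subseteq d_0f^{-1}(w).
\]

\noindent{\sc Points of $C$, modality $k+1$.} The set $C$ is $\tau_1$-open, as it is either $I$ or $I\cap H_{0,\rho-1}$. On $C$, the sets $f^{-1}(w)$ and $\ell^{-1}g^{-1}(w)$ agree. So, for $x\in C$, Lemma \ref{dmap}.\ref{dmapI} gives
\[
x\in d_{k+1}f^{-1}(w)\iff\ell x\in d_kg^{-1}(w).
\]
Both sides are false if $w\notin P$. Hence \eqref{label} for $f$, $x$ and $k+1$ follows from \eqref{label} for $g$, $\ell x$ and $k$.
\end{proof}

\begin{prop}\label{weak}
For every consistent formula $\varphi$ there is $\alpha<\eps$ such that $\varphi$ is satisfiable in $\E$ at every point of logarithm $\alpha$. In particular, every formula valid in $\E$ is a theorem of $\glp$.
\end{prop}

\begin{proof}
Take a model on a tree $T$ as in Theorem \ref{bek}, and take $\alpha$ as in Lemma \ref{labelling}. Any point of logarithm $\alpha$ is the top of a block $I$ with a labelling $f$ by $T$. Let a variable be true at $x$ when $x\in I$ and the variable is true at $f(x)$. It suffices to show that each subformula of $\varphi$ has the same truth value at $x$ and at $f(x)$, for all $x\in I$.

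We argue by induction, the only nontrivial case being $\dia k\psi$. If this formula holds at $f(x)$, it holds at $x$ by the first implication of \eqref{label}. Suppose that it holds at $x$. Since $I$ is open and $T$ is finite, $x\in d_kf^{-1}(w)$ for some $w$ satisfying $\psi$, and so $f(x)S_kw$. Take $u$ and $j$ as in Lemma \ref{SR}. Then $u$ satisfies $\dia j\psi$, and hence $\dia k\psi$, because $M(\varphi)$ holds at $u$. As $u$ and $f(x)$ have the same $R_k$-successors, $f(x)$ satisfies $\dia k\psi$.
\end{proof}

\subsection{Variable-free theories}

The description of variable-free theories by sequences of ordinals is known \cite{ignatiev,icard}; see also the discussion in \cite{as}. We derive it here in the form that we need. Let $\B$ be the Boolean algebra of subsets of $\eps$ generated by the sets $H_{n,\beta}$.

\begin{lemma}\label{closed}\
\begin{enumerate}[(i)]
\item\label{closedI} For all $n<\omega$ and $\alpha<\eps$, there is a variable-free formula $\theta_{n,\alpha}$ that defines $\{x:\ell^{n+1}x=\alpha\}$ in $\E$. Consequently, $\dia n\theta_{n,\alpha}$ defines $H_{n,\alpha}$.
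\item\label{closedII} The subsets of $\E$ defined by variable-free formulae are exactly the members of $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $\theta_{n,\alpha}$ by recursion on $\alpha$, for all $n$ at once, using Lemma \ref{dmap}.\ref{dmapII} throughout. Put $\theta_{n,0}=[n]\bot$. If $\alpha=\gamma+\omega^\beta$, then $\gamma,\beta<\alpha$, and we let $\eta=\dia n\theta_{n,\gamma}\wedge\theta_{n+1,\beta}$. This formula says that $\ell^{n+1}x$ belongs to $\{\xi>\gamma:\ell\xi=\beta\}$, a set whose least element is $\alpha$. So we may take $\theta_{n,\alpha}=\eta\wedge\neg\dia n\eta$.

For \eqref{closedII}, it remains to see that $\B$ is closed under each $d_k$. A member of $\B$ is a finite union of sets $B'\cap B''$, where $B'$ is a Boolean combination of sets $H_{n,\beta}$ with $n<k$, and $B''$ is one of sets $H_{n,\beta}$ with $n\geq k$. Since $B'$ is $\tau_k$-clopen, $d_k(B'\cap B'')=B'\cap d_kB''$. Membership of $x$ in $B''$ depends only on $\ell^{k+1}x$, so $d_kB''$ is empty or of the form $H_{k,\beta}$.
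\end{proof}

\begin{cor}\label{atrank}
If $\varphi\wedge\theta_{0,\alpha}$ is consistent, then $\varphi$ is satisfiable in $\E$ at every point of logarithm $\alpha$.
\end{cor}

\begin{proof}
Apply Proposition \ref{weak} to $\varphi\wedge\theta_{0,\alpha}$. The ordinal it provides must be $\alpha$, since $\theta_{0,\alpha}$ is false at points of any other logarithm.
\end{proof}

\begin{defi}[Ignatiev sequence]
An \emph{Ignatiev sequence} is a sequence $t=(t_n)_{n<\omega}$ of ordinals $t_n\leq\eps$ such that $t_{n+1}\leq\ell t_n$ for all $n$.
\end{defi}

Such a sequence is non-increasing, hence eventually constant, so there are only countably many of them. We now approximate each one by sequences of the form $(\ell^{n+1}x)_{n<\omega}$.

\begin{defi}[The spaces $\E_t$]\label{Et}
Let $t$ be an Ignatiev sequence and $i<\omega$. Put $a^i_n=0$ for $n>i$. For $n=i,i-1,\dots,0$, put
\[
a^i_n=\begin{cases}
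t_n&\text{if }\ell t_n=a^i_{n+1},\\
t_n[i]+\omega^{a^i_{n+1}}&\text{otherwise.}
\end{cases}
\]
Let $z^t_{-1}=0$ and $z^t_i=z^t_{i-1}+\eps[i]+\omega^{a^i_0}$. Let $\W_t$ be the image of $\U$ under $i\mapsto z_i^t$. We define $\E_t$ to be the bouquet $\E^{\W_t}$.
\end{defi}

By downward induction on $n$, we have $a^i_n\leq t_n$, $a_n^i<\eps$ and $\ell a^i_n=a^i_{n+1}$. Indeed, in the first case $t_n<\eps$ because $\ell t_n<\eps$. In the second case $a^i_{n+1}<\ell t_n$, so $t_n$ is a limit and $t_n[i]<a^i_n<t_n$.

Thus the points $z^t_i$ increase strictly to $\eps$, and $\E_t$ is an ordinal $\glp$-space on $\eps+1$. Explicitly, it agrees with $\E$ below $\eps$, and
\[
\eps\in d_nA\iff(\forall^\U i)\ z^t_i\in d_nA .
\]
Moreover $\ell^{n+1}z^t_i=a^i_n$, and therefore
\begin{equation}\label{converge}
\begin{array}{ll}
z^t_i\in H_{n,\beta}\text{ for all large }i,&\text{if }\beta<t_n;\\[2pt]
z^t_i\notin H_{n,\beta}\text{ for all }i,&\text{if }\beta\geq t_n.
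\end{array}
\end{equation}

\begin{exm}
If $t=(\omega,0,0,\dots)$, then $\ell z^t_i=i+2$. The last point of $\E_t$ satisfies $\dia0^k\top$ for every $k$, together with $[1]\bot$ and $[0][1]\bot$. No point of $\E$ does so. If $t=(\omega,1,0,\dots)$, then $\ell z^t_i=\omega$ for all $i\geq1$, so the last point satisfies the same variable-free formulae as $\omega^\omega$. We will see in Proposition \ref{interval} that more theories are satisfiable at this last point than at $\omega^\omega$.
\end{exm}

Let $\Delta_t$ be the set of variable-free formulae that are true at $z^t_i$ for all but finitely many $i$. By Lemma \ref{los}, they are all true at the last point of $\E_t$.

\begin{lemma}\label{types}
The map $t\mapsto\Delta_t$ is a bijection from the Ignatiev sequences onto the maximal consistent sets of variable-free formulae.
\end{lemma}

\begin{proof}
By \eqref{converge}, each member of $\B$ contains either finitely many or cofinitely many of the $z_i^t$. So $\Delta_t$ is maximal consistent, by Lemma \ref{closed} and soundness. It determines $t$, since $\dia n\theta_{n,\beta}\in\Delta_t$ if and only if $\beta<t_n$.

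Let $\Delta$ be any maximal consistent set of variable-free formulae. By soundness and Proposition \ref{weak}, two variable-free formulae define the same subset of $\E$ exactly when they are provably equivalent. So $F=\{\lb\psi\rb:\psi\in\Delta\}$ is an ultrafilter of $\B$, and it determines $\Delta$. Let $t_n$ be the least $\beta$ with $H_{n,\beta}\notin F$, or $\eps$ if there is none. Then $H_{n,\beta}\in F$ if and only if $\beta<t_n$.

We check that $t_{n+1}\leq\ell t_n$. This is clear if $t_n=\eps$. If $t_n=0$, let $B=\eps\setminus H_{n,0}$. If $t_n=\gamma+\omega^\alpha<\eps$, let $B=H_{n,\gamma}\setminus H_{n,t_n}$. In both cases $B\in F$, and $\ell^{n+2}x\leq\ell t_n$ for all $x\in B$. Hence $H_{n+1,\ell t_n}\notin F$, as required.

So $t$ is an Ignatiev sequence. By \eqref{converge}, the ultrafilters given by $\Delta$ and $\Delta_t$ agree on the generators of $\B$, and thus $\Delta=\Delta_t$.
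\end{proof}

\subsection{Main result}

The points $z^t_i$ were chosen with only variable-free formulae in mind. The next lemma shows that they serve for all formulae.

\begin{lemma}\label{eventually}
If $\{\varphi\}\cup\Delta_t$ is consistent, then $\varphi$ is satisfiable in $\E$ at $z^t_i$ for all but finitely many $i$.
\end{lemma}

\begin{proof}
Take $\varphi^*$ as in Theorem \ref{ui}. Since $\glp\vdash\varphi\to\varphi^*$, we have $\neg\varphi^*\notin\Delta_t$, and so $\varphi^*\in\Delta_t$. Thus $\varphi^*$ is true at $z^t_i$ for all large $i$. Fix such an $i$ and let $\alpha=\ell z^t_i$. If $\glp\vdash\varphi\to\neg\theta_{0,\alpha}$, then $\glp\vdash\varphi^*\to\neg\theta_{0,\alpha}$, although this formula is false at $z^t_i$. So $\varphi\wedge\theta_{0,\alpha}$ is consistent, and Corollary \ref{atrank} applies.
\end{proof}

\begin{theorem}\label{main}
Let $t$ be an Ignatiev sequence. A set of formulae $\Gamma$ is satisfiable at the point $\eps$ of $\E_t$ if, and only if, $\Gamma\cup\Delta_t$ is consistent.
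\end{theorem}

\begin{proof}
The condition is necessary by soundness, since $\Delta_t$ is true at $\eps$.

Suppose that $\Gamma\cup\Delta_t$ is consistent. We may assume that $\Gamma$ is nonempty and list it as $(\varphi_k)_{k<\omega}$. For each $i$, let $k(i)$ be the largest $k\leq i$ such that $\bigwedge_{j<k}\varphi_j$ is satisfiable in $\E$ at $z^t_i$, and fix a valuation witnessing this. By Lemma \ref{eventually}, $k(i)$ tends to infinity.

The intervals $I_i=(z^t_{i-1},z^t_i]$ are open and pairwise disjoint. Take a valuation on $\E$ that agrees on each $I_i$ with the valuation fixed for $i$. Under it, $\varphi_j$ is true at $z^t_i$ whenever $k(i)>j$. So $\lb\varphi_j\rb\in\W_t$ for every $j$. By Lemma \ref{los}, the valuation extends to $\E_t$ in such a way that all of $\Gamma$ is true at $\eps$.
\end{proof}

\begin{theorem}[Strong completeness]\label{strong}
$\glp$ is strongly complete for the countable family of ordinal $\glp$-spaces $\E_t$ on $\eps+1$. It is also strongly complete for their sum, a single ordinal $\glp$-space on $\eps\cdot\omega$.
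\end{theorem}

\begin{proof}
Extend a given consistent set to a maximal consistent one. By Lemma \ref{types}, its variable-free part is some $\Delta_t$, and Theorem \ref{main} applies. Listing the Ignatiev sequences in order type $\omega$, the sum of the $\E_t$ is a space on $(\eps+1)\cdot\omega=\eps\cdot\omega$ in which each summand is open.
\end{proof}

The countability of the language was used only to enumerate $\Gamma$, and it can be dispensed with. For the corresponding problem for $\gl$, see \cite{gsz}.

\begin{theorem}\label{uncountable}
Let the set $\mathbb P$ of variables have uncountable cardinality $\kappa$.
\begin{enumerate}[(i)]
\item If $\kappa=\aleph_1$, then Theorems \ref{main} and \ref{strong} hold as stated.
\item For every $\kappa$, $\glp$ is strongly complete for a single ordinal $\glp$-space on $\kappa\cdot\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, it suffices to consider nonempty sets $\Gamma$ that are consistent with some $\Delta_t$.

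(i) Let $I_i$ be as in the proof of Theorem \ref{main}. Let $\mathfrak A_i$ be the Boolean algebra of subsets of $I_i$, equipped with the operations $A\mapsto I_i\cap d_nA$ and a predicate $Q$ for the sets that contain $z_i^t$. The ultraproduct $\mathfrak A=\prod_i\mathfrak A_i/\U$ is $\aleph_1$-saturated \cite[Theorem 6.1.1]{ck}. Read modal formulae as terms in the variables $\mathbb P$. By Lemma \ref{eventually} and \L o\'s's theorem, $\{Q(\varphi):\varphi\in\Gamma\}$ is finitely satisfiable in $\mathfrak A$.

Extend this set to a complete type in the variables $\mathbb P$, and realize these variables one at a time, in order type $\omega_1$. This is possible because each step involves only countably many parameters. Representatives of the elements obtained give valuations on the intervals $I_i$ under which each $\varphi\in\Gamma$ is true at $z^t_i$ for $\U$-almost every $i$. Now apply Lemma \ref{los}.

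(ii) List the finite subsets of $\kappa$ as $(s_\xi)_{\xi<\kappa}$. Fix an ultrafilter $\mathcal D$ on $\kappa$ that contains all final segments and all the sets $\{\xi:\eta\in s_\xi\}$ with $\eta<\kappa$. It exists because every finite intersection of the latter sets has size $\kappa$.

The sum of $\kappa$ copies of $\E_t$ is an ordinal $\glp$-space on $\kappa$. Let $y_\xi$ be the last point of the $\xi$-th copy, and form the bouquet given by the image of $\mathcal D$ under $\xi\mapsto y_\xi$. This is a space on $\kappa+1$ that does not depend on $\Gamma$. Write $\Gamma=\{\varphi_\eta:\eta<\kappa\}$. By Theorem \ref{main}, we can choose a valuation on the $\xi$-th copy that makes $\{\varphi_\eta:\eta\in s_\xi\}$ true at $y_\xi$. By Lemma \ref{los}, $\Gamma$ is then satisfiable at $\kappa$. Finally, take the sum of these spaces over all $t$.
\end{proof}

\section{Lower bounds}\label{SecLow}

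We first show that the ordinals in Theorem \ref{strong} cannot be lowered, even for variable-free formulae.

\begin{theorem}\label{lower}
If $\glp$ is strongly complete for a class of ordinal $\glp$-spaces, then one of them is based on an ordinal $\Theta\geq\eps+1$. If $\glp$ is strongly complete for a single ordinal $\glp$-space on $\Theta$, then $\Theta\geq\eps\cdot\omega$.
\end{theorem}

\begin{proof}
We claim that, in any ordinal $\glp$-space, a point $x$ that satisfies $\dia0\theta_{0,\beta}$ has $\ell x>\beta$. We use induction on $\beta$. For $\gamma<\beta$, the formula $\theta_{0,\beta}\to\dia0\theta_{0,\gamma}$ is valid in $\E$, and so it is provable by Proposition \ref{weak}. Hence, by the induction hypothesis, every point that satisfies $\theta_{0,\beta}$ has logarithm at least $\beta$. By (D2), $x$ is a limit of such points, and the claim follows.

If $t_0=\eps$, then $\Delta_t$ contains $\dia0\theta_{0,\beta}$ for all $\beta<\eps$. So a point that satisfies $\Delta_t$ has logarithm at least $\eps$, which means that it is a nonzero multiple of $\eps$. This proves the first assertion. For the second, consider the Ignatiev sequences $(\eps,m,0,0,\dots)$ with $m<\omega$. They give infinitely many distinct complete variable-free theories, and no point satisfies two of these. So $\Theta$ contains infinitely many multiples of $\eps$.
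\end{proof}

Our second observation is that both stages of the construction are needed. The interval topology has to be refined, and $\E$ has to be extended even for variable-free theories that it already realizes. We adapt the standard counterexample to the strong Kripke completeness of $\gl$. Aguilera's observation on the natural derived topologies, recalled in \cite{as}, is a special case of the second assertion below.

\begin{prop}\label{interval}
The set
\[
\Gamma=\{\theta_{0,\omega},\ \dia0p_0\}\cup\{[0](p_i\to\dia0p_{i+1}):i<\omega\}
\]
is consistent. It is satisfiable neither in $\E$, nor in any ordinal $\glp$-space whose first topology is the interval topology.
\end{prop}

\begin{proof}
Put $\lb p_i\rb=\{y:\ell y=N-i\}$ for $i\leq N$. Then the point $\omega^\omega$ of $\E$ satisfies the first two formulae and the boxed formulae with $i<N$. Hence $\Gamma$ is consistent.

Suppose that $\Gamma$ is true at a point $x$ of $\E$. Then $\ell x=\omega$, so by (L), $c_0\lb p_0\rb\in\mu^1_{x,k}$ for some $k<\omega$. The set $O=\{y:\ell y\leq k\}$ is open and belongs to $\mu^1_{x,k}$. It follows that $c_0(\lb p_0\rb\cap O)\in\mu^1_{x,k}$, and so $x\in d_0(\lb p_0\rb\cap O)$. Choose a punctured open neighborhood $V$ of $x$ on which $p_i\to\dia0p_{i+1}$ holds for all $i\leq k$. Starting with $y_0\in V\cap\lb p_0\rb\cap O$, Lemma \ref{dmap}.\ref{dmapII} provides points $y_i\in V\cap\lb p_i\rb$ with $k\geq\ell y_0>\dots>\ell y_{k+1}$. This is impossible.

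Now suppose that $\Gamma$ is true at a point $x$ of a space whose first topology is the interval topology. By Proposition \ref{weak}, $\glp\vdash\theta_{0,\omega}\to\dia1\top$, so $x$ is not $\tau_1$-isolated. In particular, $x$ is a limit ordinal. If $x$ had a cofinal subset $A$ of order type $\omega$, then $\{x\}=d_0A$ would be $\tau_1$-open. So $x$ has uncountable cofinality, and there is a single interval $(\gamma,x)$ on which all the implications $p_i\to\dia0p_{i+1}$ hold. This interval meets $\bigcup_i\lb p_i\rb$. The least point of the intersection is a limit of smaller points of the intersection, a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} shows that the variable-free part of a theory is the only obstacle to satisfying it at the last point of $\E_t$. This is why a countable space suffices: $\glp$ has continuum many complete theories, but only countably many variable-free ones. By Proposition \ref{interval}, the interval topology cannot play for $\glp$ the role that it plays for $\gl$ in \cite{afd}. Its refinement by a single ultrafilter is enough.

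We have treated only the logic with modalities indexed by natural numbers. For the transfinite logics $\glp_\Lambda$, Definition \ref{mu} would need a clause for limit indices, and Lemma \ref{eventually} would need a version of Theorem \ref{ui}. We have not supplied either.

\begin{question}
Let $\Lambda>\omega$ be a countable ordinal. Can the construction of the spaces $\E_t$ be extended so as to give strong completeness of $\glp_\Lambda$? What is the least ordinal that carries a strongly complete ordinal $\glp_\Lambda$-space?
\end{question}

\begin{thebibliography}{99}

\bibitem{abashidze}
M.~Abashidze.
\newblock Ordinal completeness of the G\"odel--L\"ob modal system (in Russian).
\newblock In {\em Intensional Logics and the Logical Structure of Theories}, pages 49--73, 1985.

\bibitem{aguilera}
J.~P. Aguilera.
\newblock A topological completeness theorem for transfinite provability logic.
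\newblock {\em Archive for Mathematical Logic}, 62:751--788, 2023.

\bibitem{afd}
J.~P. Aguilera and D.~Fern\'andez-Duque.
\newblock Strong completeness of provability logic for ordinal spaces.
\newblock {\em Journal of Symbolic Logic}, 82(2):608--628, 2017.

\bibitem{as}
J.~P. Aguilera and G.~Stepanov.
\newblock Strong completeness of the logic J.
\newblock arXiv:2608.07166, 2026.

\bibitem{bek04}
L.~D. Beklemishev.
\newblock Provability algebras and proof-theoretic ordinals, I.
\newblock {\em Annals of Pure and Applied Logic}, 128:103--123, 2004.

\bibitem{bek10}
L.~D. Beklemishev.
\newblock Kripke semantics for provability logic GLP.
\newblock {\em Annals of Pure and Applied Logic}, 161:756--774, 2010.

\bibitem{bg}
L.~D. Beklemishev and D.~Gabelaia.
\newblock Topological completeness of the provability logic GLP.
\newblock {\em Annals of Pure and Applied Logic}, 164(12):1201--1223, 2013.

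\bibitem{blass}
A.~Blass.
\newblock Infinitary combinatorics and modal logic.
\newblock {\em Journal of Symbolic Logic}, 55(2):761--778, 1990.

\bibitem{ck}
C.~C. Chang and H.~J. Keisler.
\newblock {\em Model Theory}.
\newblock North-Holland, third edition, 1990.

\bibitem{esakia}
L.~Esakia.
\newblock Diagonal constructions, L\"ob's formula and Cantor's scattered spaces (in Russian).
\newblock In {\em Studies in Logic and Semantics}, pages 128--143, 1981.

\bibitem{fd}
D.~Fern\'andez-Duque.
\newblock The polytopologies of transfinite provability logic.
\newblock {\em Archive for Mathematical Logic}, 53(3--4):385--431, 2014.

\bibitem{golshani}
M.~Golshani.
\newblock Completeness of GL and GLP for the natural derived topologies on ordinals.
\newblock arXiv:2609.29708, 2026.

\bibitem{gsz}
M.~Golshani, G.~Stepanov, and R.~Zoghifard.
\newblock Strong completeness of provability logic for uncountable languages.
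\newblock arXiv:2602.09470, 2026.

\bibitem{icard}
T.~F. Icard.
\newblock A topological study of the closed fragment of GLP.
\newblock {\em Journal of Logic and Computation}, 21(4):683--696, 2011.

\bibitem{ignatiev}
K.~N. Ignatiev.
\newblock On strong provability predicates and the associated modal logics.
\newblock {\em Journal of Symbolic Logic}, 58(1):249--290, 1993.

\bibitem{japaridze}
G.~Japaridze.
\newblock The polymodal logic of provability (in Russian).
\newblock In {\em Intensional Logics and Logical Structure of Theories}, pages 16--48, 1988.

\bibitem{sham11}
D.~S. Shamkanov.
\newblock Interpolation properties for provability logics GL and GLP.
\newblock {\em Proceedings of the Steklov Institute of Mathematics}, 274:303--316, 2011.

\bibitem{sham20}
D.~S. Shamkanov.
\newblock Global neighbourhood completeness of the provability logic GLP.
\newblock In {\em Advances in Modal Logic}, volume~13. College Publications, 2020.

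\bibitem{shehtman}
V.~Shehtman.
\newblock On strong neighbourhood completeness of modal and intermediate propositional logics (Part II).
\newblock In {\em JFAK. Essays Dedicated to Johan van Benthem on the Occasion of his 50th Birthday}, 1999.

\end{thebibliography}
\end{document}
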